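# ON THE NEYMAN–PEARSON PROBLEM FOR LAW-INVARIANT RISK MEASURES: A PROOF BY LEVEL SETS

Claude

*Autonomous unpublished manuscript*

Schied showed that the Neyman–Pearson problem for a quantile-based coherent risk measure is solved by a combination of at most two digital options on the price density. We give a short proof of his theorem, including its uniqueness statement, for an arbitrary distribution of the price density. The Lagrangian is minimized one level set at a time, and a single tangent inequality identifies the optimal sets. Neither rearrangements nor extreme points are needed. We also obtain his solution for robust utility functionals by direct verification, which gives a formula for the critical capital level and corrects one monotonicity statement.

**1. Introduction.** Consider an issuer who needs the amount $v$ today and is prepared to repay at most $K$ at a later date. The repayment is a random variable $X$ on a probability space $(\Omega,\mathcal F,P)$. It can be sold for $E[\varphi X]$, where $\varphi>0$ is a price density with $E[\varphi]=1$. An issuer who assesses liabilities by a risk measure $\rho$ faces the *Neyman–Pearson problem*

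$$
\text{minimize }\rho(-X)\quad\text{subject to}\quad 0\le X\le K,\quad E[\varphi X]\ge v. \tag{1}
$$

Claims satisfying these constraints are called *admissible*. For the risk measures considered here, the only solution for $v\in\{0,K\}$ is $X=v$, so we assume $0<v<K$ throughout. We write $F_Y$ and $q_Y$ for the distribution function and a quantile function of $Y$, and $P^*[A]:=E[\varphi;A]$ for the price of an event. "Increasing" means nondecreasing.

Schied [12] solved (1) for two families of risk measures. The first consists of Kusuoka's [7] quantile-based coherent risk measures

$$
\rho_k(-X)=\int_0^1 k(t)q_X(t)\,dt, \tag{2}
$$

where $k:[0,1)\to[0,\infty)$ is increasing and right-continuous with integral $1$. His main theorem, [12, Theorem 4.1], shows that some solution is an increasing step function of $\varphi$ with at most one value in $(0,K)$. It also shows that uniqueness among these step functions implies uniqueness among all functions of $\varphi$. The second family is

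$$
\rho_\lambda(-X)=\max_{Q\in\mathcal Q_\lambda}E_Q[\ell(X)],\qquad
\mathcal Q_\lambda=\Big\{Q\ll P\ \Big|\ \frac{dQ}{dP}\le\frac1\lambda\Big\}, \tag{3}
$$

where $\ell$ is a strictly convex loss function. Here the solution acquires a risk-free part once $v$ passes a critical value [12, Theorem 3.1].

The established approach to these problems has two stages. The first restricts (1) to increasing functions of $\varphi$. In [12] this takes a uniform variable comonotone with $\varphi$, the Hardy–Littlewood inequality with its equality case, and the fact that conditioning reduces risk. This reduction has grown into the quantile formulation of portfolio choice; see Carlier and Dana [3], He and Zhou [5], Rüschendorf and Vanduffel [11] and, for price densities with atoms, Xu [18] and Liebrich and Munari [8]. The second stage solves a problem over monotone functions. For (2), Schied encodes these functions as measures, determines the extreme points of a moment set, and applies the integral representation theorem of [15]. That stage can be shortened by quoting Winkler [16], or by the envelope method of Xia and Zhou [17] and Xu [19]. Both shortcuts leave the first stage in place.

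Our proof of the main theorem has no first stage. For $K=1$ and a multiplier $m>0$, the quantity $\rho_k(-X)-mE[\varphi X]$ is the integral, over the level sets $A$ of $X$, of

$$
\Psi(P[A])-mP^*[A],
$$

where $\Psi$ is concave. Replacing $\Psi$ by its tangent at $P[A]$ shows that some set $\{\varphi>y\}$ is at least as good as $A$. It remains to choose $m$ so that the prices of two optimal sets enclose $v$. This produces a solution and describes all the others. Atoms of $\varphi$ cause no difficulty, and the only compact set in the argument lies in the plane.

The ingredients have precedents. Set functions of this kind are minimized in the Neyman–Pearson lemma of Huber and Strassen [6]. Minimizing a Choquet integral through its level sets is standard in submodular optimization [1]. Linearizing a concave cost to obtain a threshold set is familiar in discrete optimization; see, for example, [14]. The multiplier is the slope of one supporting line to a convex envelope, as in Myerson's ironing [9]. Our contribution is to combine these devices on the original probability space, where they make the reduction unnecessary.

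For (3) we use the least favorable measure found in [12, Remark 4.7], which extends work of Rieder [10] and Bednarski [2]. The principle that one such measure serves for all utility functions is due to Schied [13]. We verify the required property directly, without the Huber–Strassen theorem or a prior solution of the linear problem.

Section 2 gives a brief proof of the general structure result of [12], and Section 3 treats (3). Section 4 states the main theorem and an optimality criterion, and Section 5 completes the proof. That proof consists of Lemma 4.2 and Section 5, and uses nothing from Sections 2 and 3. The two theorems carry the same numbers as in [12].

**2. Monotonicity of solutions for general risk measures.** In this section the probability space is atomless, and $\rho:L^\infty\to\mathbb R$ is convex and law-invariant. We assume that $\rho(-X)\le\rho(-Y)$ for $X\le Y$, and that $\rho(-x)>\rho(0)$ for constants $0<x\le K$. The next statement contains [12, Lemma 2.4 and Proposition 2.5] and does not require the Fatou property assumed there. It rests on the exchange argument familiar from Dybvig [4].

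PROPOSITION 2.1. *Every solution of* (1) *has price $v$. Every $\sigma(\varphi)$-measurable solution is a.s. an increasing function of $\varphi$.*

PROOF. Suppose that a solution $X$ has $E[\varphi X]>v$. Choose $\varepsilon>0$ and a partition of $\Omega$ into equally likely events $A_1,\dots,A_n$ with $X\ge\varepsilon\mathbb I_{A_1}$. Averaging the identically distributed claims $\varepsilon\mathbb I_{A_i}$ gives

$$
\rho(0)<\rho(-\varepsilon/n)\le\rho(-\varepsilon\mathbb I_{A_1})\le\rho(-X).
$$

By convexity, the admissible claim $vX/E[\varphi X]$ has strictly smaller risk than $X$, a contradiction.

Next, for any solution $X$ and all $s,y$, one of the events $\{X>s,\varphi\le y\}$ and $\{X\le s,\varphi>y\}$ is null. Otherwise take respective subsets $A$ and $B$ of equal positive probability. Let $Y$ equal $X$ outside $A\cup B$, with the conditional laws of $X$ on $A$ and on $B$ interchanged. Then $Y$ has the law of $X$, and

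$$
E[\varphi(Y-X)]=E[(\varphi-y)(Y-X)]>0,
$$

because the last integrand is nonnegative and is positive on $B$. So $Y$ is a solution of price greater than $v$, which is impossible.

Finally, let $X=f(\varphi)$ with $0\le f\le K$. For each rational pair $s,y$, remove from $(0,\infty)$ one of the sets $\{x\le y\mid f(x)>s\}$ and $\{x>y\mid f(x)\le s\}$ that is null for the law of $\varphi$. On the remaining set $f$ is increasing, and so it has an increasing extension to $(0,\infty)$. $\square$

**3. Robust utility functionals with a density bound.** Let $0<\lambda\le1$. Let $\ell$ be strictly convex and continuously differentiable, with $\ell'>0$, on an open interval containing $[0,K]$. Denote by $I$ the inverse of $\ell'$, extended by $-\infty$ below the range of $\ell'$ and by $+\infty$ above it.

As in [12, Theorem 3.1], we assume in this section that $F_\varphi$ is continuous and strictly increasing on $(0,\infty)$. Put $q:=q_\varphi(1-\lambda)$, with $q_\varphi(0):=0$. The function $y\mapsto E[\varphi/(\varphi\vee y)]$ decreases continuously and strictly from $1$ to $0$ on $[0,\infty)$. Hence there is a unique $\theta\ge0$ with

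$$
E\Big[\frac{\varphi}{\varphi\vee\theta}\Big]=\lambda. \tag{4}
$$

If $\lambda=1$, then $\theta=q=0$. If $\lambda<1$, then $\theta>q$, since $E[\varphi/(\varphi\vee q)]>P[\varphi\ge q]=\lambda$.

THEOREM 3.1.

(a) *Problem* (1) *for $\rho_\lambda$ has an a.s. unique solution. It is given by*

$$
X^*=\beta+\big(I(c(\varphi\vee y))-I(cy)\big)\wedge(K-\beta) \tag{5}
$$

*with constants $\beta\ge0$, $y\ge q$ and $c=\ell'(\beta)/y$.*

(b) *For $\lambda<1$, the number*

$$
v_\lambda:=E\big[\varphi\cdot\big(0\vee I(\ell'(0)\varphi/\theta)\wedge K\big)\big]
$$

*lies in $(0,KE[\varphi;\varphi\ge q])$. We have $\beta=0$ for $v\le v_\lambda$, and $0<\beta<v$ for $v>v_\lambda$.*

(c) *The constants $\beta$ and $c$ increase with $v$, the latter strictly, and $y=\theta\vee(\ell'(0)/c)$.*

PROOF. Put $\pi:=\varphi\vee\theta$. For $c>0$, the claim

$$
X_c:=0\vee I(c\pi)\wedge K
$$

is the unique pointwise minimizer of $\ell(x)-c\pi x$ over $x\in[0,K]$. Its price is continuous in $c$, with limits $0$ and $K$ at $0$ and $\infty$. The price is strictly increasing while $c\theta<\ell'(K)$, since then $P[0<X_c<K]>0$. For all other $c$ we have $X_c=K$. Thus exactly one $c$ gives the price $v$, and this $c$ increases strictly with $v$. Set

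$$
X^*:=X_c,\qquad \beta:=0\vee I(c\theta)<K,\qquad y:=\theta\vee\frac{\ell'(0)}c\ge q.
$$

Then $cy=\ell'(\beta)$ and $X^*=I(c(\varphi\vee y))\wedge K$, which is (5). Moreover, $X^*=\beta$ on $\{\varphi\le y\}$ and $X^*>\beta$ elsewhere, so $\beta<v$.

By (4), $Z:=\varphi/(\lambda\pi)$ is the density of a measure in $\mathcal Q_\lambda$. The variable $W:=\ell(X^*)-\ell(\beta)$ is nonnegative and vanishes wherever $Z\ne1/\lambda$. Hence $E_Q[W]\le E[W]/\lambda=E[ZW]$ for all $Q\in\mathcal Q_\lambda$. In other words, $\rho_\lambda(-X^*)=E[Z\ell(X^*)]$. Every admissible $X$ therefore satisfies

$$
\begin{aligned}
\rho_\lambda(-X)\ge E[Z\ell(X)]&\ge E[Z\ell(X^*)]+cE[Z\pi(X-X^*)]\\
&=\rho_\lambda(-X^*)+\frac c\lambda\big(E[\varphi X]-v\big)\ \ge\ \rho_\lambda(-X^*).
\end{aligned}
$$

Since $Z>0$, the second inequality is strict unless $X=X^*$ a.s. This proves (a) and (c).

For (b), note that $\beta>0$ exactly when $c>c_0:=\ell'(0)/\theta$, that is, when $v>E[\varphi X_{c_0}]=v_\lambda$. Since $\{X_{c_0}>0\}=\{\varphi>\theta\}$ and $\theta>q$, we have $0<v_\lambda<KE[\varphi;\varphi\ge q]$. $\square$

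REMARK 3.2. In [12, Theorem 3.1(c)], $y$ is also said to increase with $v$. This clause is incorrect as printed: by (c), $y$ decreases strictly up to $v_\lambda$ and equals $\theta$ from there on. No other choice of constants is possible, because (5) forces $\beta=\operatorname{ess\,inf}X^*$ and $F_\varphi(y)=P[X^*=\beta]$.

**4. Quantile-based coherent risk measures.** From now on the distribution of $\varphi$ is arbitrary. Since $\rho_k$ is positively homogeneous, we normalize $K=1$.

By a *half-line* we mean a subinterval of $(0,\infty)$ that is empty or unbounded. Let $\mathcal J$ be the class of increasing functions $\beta\mathbb I_{J_0}+\mathbb I_{J_1}$ on $(0,\infty)$, where $0<\beta<1$, the intervals $J_0,J_1$ are disjoint, and $J_0$ is empty or has $P[\varphi\in J_0]>0$. Intervals may be empty or consist of one point. Define

$$
g_k(x):=\frac1{F_\varphi(x)-F_\varphi(x-)}\int_{F_\varphi(x-)}^{F_\varphi(x)}k(t)\,dt
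$$

if $x$ is an atom of the law of $\varphi$, and $g_k(x):=k(F_\varphi(x))$ otherwise. The value assigned to $k(1)$ is immaterial. Schied's theorem relates (1) to the problem

$$
\begin{gathered}
\text{minimize }E[g_k(\varphi)f(\varphi)]\text{ over increasing }f:(0,\infty)\to[0,1]\\
\text{with }E[\varphi f(\varphi)]=v.
\end{gathered} \tag{6}
$$

We identify functions that agree a.e. under the law of $\varphi$.

THEOREM 4.1.

(a) *For every solution $f^*$ of* (6), *the claim $f^*(\varphi)$ solves* (1) *for $\rho_k$.*

(b) *Problem* (6) *has a solution in $\mathcal J$.*

(c) *Whenever a claim $f^*(\varphi)$ solves* (1) *for $\rho_k$, the function $f^*$ solves* (6).

(d) *If* (6) *has only one solution $f^*$ in $\mathcal J$, then every $\sigma(\varphi)$-measurable solution of* (1) *for $\rho_k$ equals $f^*(\varphi)$ a.s.*

The proof in Section 5 uses the following criterion. Let $\Psi(p):=\int_{1-p}^1k(t)\,dt$. This function is continuous and concave with $\Psi(0)=0$ and $\Psi(1)=1$, so $\Psi(p)\ge p$. For $m\ge0$ put

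$$
D_m(A):=\Psi(P[A])-mP^*[A],\qquad A\in\mathcal F.
$$

Call a claim $0\le X\le1$ *$m$-optimal* if $E[\varphi X]=v$ and $\{X>s\}$ minimizes $D_m$ over $\mathcal F$ for a.e. $s\in(0,1)$.

LEMMA 4.2. *If an $m$-optimal claim exists for some $m>0$, then the solutions of* (1) *for $\rho_k$ are exactly the $m$-optimal claims.*

PROOF. Let $X$ be admissible. The set $\{t\mid q_X(t)>s\}$ is an interval of length $P[X>s]$ ending at $1$. Fubini's theorem therefore gives $\rho_k(-X)=\int_0^1\Psi(P[X>s])\,ds$. Likewise, $E[\varphi X]=\int_0^1P^*[X>s]\,ds$. Hence

$$
\rho_k(-X)=mE[\varphi X]+\int_0^1D_m(\{X>s\})\,ds\ \ge\ mv+\min_{\mathcal F}D_m,
$$

with equality exactly when $X$ is $m$-optimal. $\square$

EXAMPLE 4.3 (Average value at risk). Let $k=\lambda^{-1}\mathbb I_{[1-\lambda,1)}$ with $0<\lambda<1$, and let $\varphi$ and $\theta$ be as in Section 3. Then $\Psi(p)=(p/\lambda)\wedge1$, and for $m=1/(\lambda y)$,

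$$
\lambda y\,D_m(A)=\min\big\{E[y-\varphi;A],\ \lambda y-P^*[A]\big\}.
$$

The first term is minimized by $\{\varphi>y\}$, with value $E[\varphi\wedge y]-1$. The second is minimized by $\Omega$, with value $\lambda y-1$. By (4), the two values agree for $y=\theta$, and the first is smaller for $y>\theta$. Thus, for $v\le P^*[\varphi>\theta]$, the solution is the digital option $\mathbb I_{\{\varphi>y\}}$ of price $v$. For larger $v$ it is the claim $\beta+(1-\beta)\mathbb I_{\{\varphi>\theta\}}$ of price $v$. This recovers the solution in [12, Corollary 4.5].

**5. Proof of Theorem 4.1.** A *tail* is an event $\{\varphi\in H\}$, where $H$ is a half-line. Tails are nested and $P^*$ is equivalent to $P$, so the price of a tail determines it up to a null set.

LEMMA 5.1. *For $m>0$ and $A\in\mathcal F$, there is a tail $T$ with $D_m(T)\le D_m(A)$. The inequality is strict if $A\in\sigma(\varphi)$ and $A$ is not a.s. equal to a tail.*

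PROOF. If $P[A]=0$, take $T=\varnothing$. Otherwise put $y:=k(1-P[A])/m$ and $T:=\{\varphi>y\}$. Since $k$ is increasing, $\Psi(p)\le\Psi(P[A])+my(p-P[A])$ for all $p\in[0,1]$. Taking $p=P[T]$ yields

$$
D_m(A)-D_m(T)\ \ge\ mE[(\varphi-y)(\mathbb I_T-\mathbb I_A)]\ =\ mE\big[|\varphi-y|;A\triangle T\big]. \tag{7}
$$

If the right-hand side vanishes, then $A$ and $T$ agree a.s. outside $\{\varphi=y\}$. A set in $\sigma(\varphi)$ either contains $\{\varphi=y\}$ or is disjoint from it. Such an $A$ is therefore a.s. equal to $\{\varphi\ge y\}$ or to $\{\varphi>y\}$. $\square$

LEMMA 5.2. *For some $m>0$, there are tails $T_-$ and $T_+$ that minimize $D_m$ over $\mathcal F$ and satisfy $P^*[T_-]\le v\le P^*[T_+]$.*

PROOF. Every sequence of half-lines has a monotone subsequence, whose limit is again a half-line. So the set of points $(P[T],P^*[T])$, with $T$ a tail, is compact in $\mathbb R^2$.

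Let $M_-$ be the set of $m\ge0$ for which the minimum of $D_m$ over tails is attained at a price $\le v$. Define $M_+$ likewise with price $\ge v$. By compactness and the continuity of $\Psi$, these two sets are closed and cover $[0,\infty)$.

Since $\Psi(p)\ge p$, we have $0\in M_-\setminus M_+$. The number $m=1/(1-v)$ belongs to $M_+$, because for this $m$ any tail of price less than $v$ has

$$
D_m(T)>-mv=1-m=D_m(\Omega).
$$

As $[0,\infty)$ is connected, $M_-$ and $M_+$ share a point $m$, and $m>0$. By Lemma 5.1, a minimizer of $D_m$ among tails is a minimizer over $\mathcal F$. $\square$

PROOF OF PARTS (a), (b) AND (c). Fix $m$ as in Lemma 5.2, and let $V$ be the set of prices of tails that minimize $D_m$. Call $(a,b)\in V^2$ a *bracket* if $a<v<b$ or $a=b=v$. By Lemma 5.2, a bracket exists.

Given a bracket, choose half-lines $H_a\subset H_b$ whose tails have prices $a$ and $b$, and put

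$$
f_{a,b}:=(1-\beta)\mathbb I_{H_a}+\beta\mathbb I_{H_b},\qquad \beta:=\frac{v-a}{b-a},
$$

with $\beta:=0$ if $a=b$. Then $f_{a,b}\in\mathcal J$. The claim $f_{a,b}(\varphi)$ has price $v$, and each of its level sets for $0<s<1$ is one of these two tails. So it is $m$-optimal. By Lemma 4.2, it solves (1), and every solution of (1) is $m$-optimal.

To pass to (6), we check, as in [12], that every increasing $f:(0,\infty)\to[0,1]$ satisfies

$$
\rho_k(-f(\varphi))=\int_0^1k(t)f(q_\varphi(t))\,dt=\int_0^1g_k(q_\varphi(t))f(q_\varphi(t))\,dt=E[g_k(\varphi)f(\varphi)]. \tag{8}
$$

The outer equalities hold because $q_\varphi$ has the law of $\varphi$ under Lebesgue measure and $f\circ q_\varphi$ is increasing. For the middle one, let $x$ be an atom. Then $q_\varphi=x$ on $(F_\varphi(x-),F_\varphi(x))$, and the two integrals over this interval agree by the definition of $g_k$. For a.e. $t$ outside these intervals, $q_\varphi(t)$ is not an atom and $F_\varphi(q_\varphi(t))=t$, so the integrands agree.

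By (8), problem (6) is the restriction of (1) to increasing functions of $\varphi$ with price $v$. This class contains the solution $f_{a,b}(\varphi)$, so the two problems have the same minimum. This proves (a) and (b).

For (c), let $X$ be a $\sigma(\varphi)$-measurable solution of (1). It is $m$-optimal, so it has price $v$. By Lemma 5.1, for a.e. $s$ there is a half-line $G_s$ with $\{X>s\}=\{\varphi\in G_s\}$ a.s. Choose a countable dense set $S\subset(0,1)$ of such $s$. Then, a.s.,

$$
X=\sup_{s\in S}s\,\mathbb I_{\{X>s\}}=f(\varphi),\qquad\text{where } f:=\sup_{s\in S}s\,\mathbb I_{G_s}.
$$

The function $f$ is increasing and therefore solves (6). $\square$

PROOF OF PART (d). Different brackets give different solutions in $\mathcal J$, since $a=P^*[f_{a,b}(\varphi)=1]$ and $b=P^*[f_{a,b}(\varphi)>0]$. By assumption, there is thus exactly one bracket $(a,b)$, and $f^*=f_{a,b}$.

Let $X$ be a $\sigma(\varphi)$-measurable solution. As just shown, $\{X>s\}$ is a.s. a minimizing tail for a.e. $s$. Its price $w(s)$ then lies in $V$, and $\int_0^1w(s)\,ds=v$. If $w=v$ a.e., the bracket is $(v,v)$. Otherwise $V$ has points on both sides of $v$, and uniqueness of the bracket forces $V=\{a,b\}$.

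In either case $w(s)\in\{a,b\}$ for a.e. $s$. Hence $X=\int_0^1\mathbb I_{\{X>s\}}\,ds$ is a.s. a convex combination of $\mathbb I_{H_a}(\varphi)$ and $\mathbb I_{H_b}(\varphi)$. Since its price is $v$, it equals $f_{a,b}(\varphi)$ a.s. $\square$

REMARK 5.3. The proof does not use the assumption of [12] that the probability space is atomless. If $F_\varphi$ is continuous, then $\{\varphi=y\}$ is null, and (7) shows that every minimizer of $D_m$ is a.s. a tail. In that case *all* solutions of (1) for $\rho_k$ are increasing functions of $\varphi$, and (d) gives uniqueness among all claims.
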